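\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A short proof of regularity at the meeting points\\ in the optimal switching problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit Aleksanyan's theorem that the minimal solution of the optimal switching system with two modes is pointwise $C^{2,\alpha}$ at the meeting points, provided the zero loop set $\mathscr{L}$ is the closure of its interior. We give a one-page proof, in which the blow-up analysis is replaced by a change of variables in a single integral. The estimate is obtained at every point of $\mathscr{L}$. A separate counterexample shows that the pointwise form of the result is essential: under the same assumptions the second derivatives need not be locally bounded.
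\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^n$ be a bounded domain and let $0<\alpha<1$. Optimal switching between two modes, with running costs $f^i\in C^\alpha$ and switching costs $\psi^i\in C^{2,\alpha}$, leads to the system
\begin{equation}\label{original}
\begin{cases}
\min(-\Delta u^1+f^1,\ u^1-u^2+\psi^1)=0,\\
\min(-\Delta u^2+f^2,\ u^2-u^1+\psi^2)=0.
\end{cases}
\end{equation}

Systems with constant switching costs were treated in \cite{EF79}, \cite{LB83}. Aleksanyan \cite{A16} allowed variable costs with $\psi^1+\psi^2\geq0$. The Dirichlet problem may then have many solutions, and she characterized the minimal one by an additional equation. After subtracting from $u^i$ a solution $v^i\in C^{2,\alpha}_{loc}$ of $\Delta v^i=f^i$, the system for the minimal solution becomes
\begin{equation}\label{system}
\begin{cases}
\min(-\Delta u^1,\ u^1-u^2+\varphi^1)=0,\\
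\min(-\Delta u^2,\ u^2-u^1+\varphi^2)=0,\\
\min(-\Delta u^1,\ -\Delta u^2)=0,
\end{cases}
\end{equation}
where $\varphi^i\in C^{2,\alpha}_{loc}(\Omega)$ and $\varphi^1+\varphi^2=\psi^1+\psi^2$. As in \cite{A16}, solutions belong to $W^{2,q}_{loc}(\Omega)$ for all $q<\infty$ and satisfy the equations a.e. We write
\[
\mathscr{L}=\{x\in\Omega:\varphi^1(x)+\varphi^2(x)=0\}
\]
for the zero loop set and $\mathscr{L}^0$ for its interior. Closures and boundaries of these sets are taken relative to $\Omega$.

Let $\Omega_i$ be the largest open set in which $-\Delta u^i>0$ a.e. The points of $\partial\Omega_1\cap\partial\Omega_2\cap\partial\mathscr{L}$ are called meeting points. The main theorem of \cite{A16}, Theorem 4, states that if $\mathscr{L}=\overline{\mathscr{L}^0}$, then at each meeting point $x_0$ the functions $u^i$ agree with second order polynomials up to an error $C|x-x_0|^{2+\alpha}$. Its proof, the only one we know of, follows the method of \cite{ALS13}. It uses $BMO$-estimates, projections onto polynomials at every scale, a blow-up argument by contradiction, a Liouville theorem, dyadic summation of the projections, and a second rescaling to pass from $W^{2,2}$ to $L^\infty$.

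Our Theorem \ref{main} gives the same estimate at every point of $\overline{\mathscr{L}^0}$, without any of these steps. At such a point one of the two components satisfies $|\Delta u^i|\leq C|x-x_0|^\alpha$, and this inequality alone produces its Taylor polynomial. The other component is squeezed between two obstacles which agree to second order.

Two ingredients are borrowed. At meeting points, the bound on $\Delta u^i$ already appears inside the blow-up argument in \cite[Proposition 3]{A16}. The passage from this bound to a polynomial is a classical pointwise Schauder estimate, and the device we use for it, subtracting a Taylor polynomial from the fundamental solution, goes back at least to Bers \cite{B55}; see also \cite{CF85}, \cite{H00}. The simplification lies in seeing that no further analysis of the system is needed. Both ingredients are proved in full below.

It is also asserted in \cite{A16} that the minimal solution is locally $C^{1,1}$ when $\mathscr{L}=\overline{\mathscr{L}^0}$. The argument there gives a $C^{1,1}$ bound at each point, with a constant depending on the point, and we recover this in Corollary \ref{cor}. Proposition \ref{counter} shows that the constant need not be locally bounded, so the assertion has to be understood pointwise.

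Section 2 lists the standard facts that we use. The whole proof of the main theorem is in Sections 3.1 and 3.2. Sections 3.3 and 3.4 concern $C^{1,1}$-regularity and play no part in that proof.

\section{Background material}

We write $B_r=B_r(0)$, and $[\,\cdot\,]_{\alpha,B}$ for the H\"older seminorm on $B$. Let $\Gamma$ be the fundamental solution of the Laplacian, so that $\Gamma(x)=c_n|x|^{2-n}$ for $n\neq2$ and $\Gamma(x)=\frac1{2\pi}\ln|x|$ for $n=2$. The main theorem needs only the following textbook facts; see \cite{GT}.

\begin{enumerate}
\item[(F1)] If $f$ is bounded and has compact support, then $\Gamma*f$ is continuous and $\Delta(\Gamma*f)=f$ in distributions.

\item[(F2)] If $h$ is continuous and $\Delta h=0$ in distributions in $B_1$, then $h$ is smooth and $\sup_{B_{1/2}}|D^3h|\leq C_n\|h\|_{L^2(B_1)}$.

\item[(F3)] If $\theta\in W^{2,1}_{loc}$, then $D^2\theta=0$ a.e.\ on $\{\theta=0\}$. (Apply \cite[Lemma 7.7]{GT} to $\theta$ and then to its first derivatives.)
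\end{enumerate}

\section{Regularity of the minimal solution}

\subsection{A potential estimate}

In this subsection and the next, $C$ denotes constants depending only on $n$ and $\alpha$.

\begin{lemma}\label{potential}
Let $u$ be continuous in $\overline{B_1}$, and suppose that its distributional Laplacian is a function with $|\Delta u(x)|\leq M|x|^\alpha$ a.e.\ in $B_1$. Then there is a polynomial $p$ of degree at most two such that
\[
|u(x)-p(x)|\leq C\big(M+\|u\|_{L^2(B_1)}\big)|x|^{2+\alpha}\quad\text{in }B_{1/2}.
\]
\end{lemma}

\begin{proof}
Subtract from $\Gamma(y-x)$ its second order Taylor polynomial in $x$:
\[
K(x,y)=\Gamma(y-x)-\Gamma(y)+x\cdot\nabla\Gamma(y)-\tfrac12\,x\cdot D^2\Gamma(y)\,x .
\]
For $t>0$ and any orthogonal matrix $O$ we have $K(tOx,tOy)=t^{2-n}K(x,y)$; when $n=2$, the terms containing $\ln t$ cancel. Writing $x=|x|Oe_1$ and substituting $y=|x|Oz$, we get
\begin{equation}\label{scaling}
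\int_{\mathbb{R}^n}|K(x,y)|\,|y|^\alpha\,dy
=|x|^{2+\alpha}\int_{\mathbb{R}^n}|K(e_1,z)|\,|z|^\alpha\,dz .
\end{equation}
The last integral is finite because $0<\alpha<1$. Indeed, the singularity at $e_1$ is integrable, the integrand is at most $C|z|^{\alpha-n}$ for $|z|\leq\frac12$, and by Taylor's formula it is at most $C|z|^{\alpha-n-1}$ for $|z|\geq2$. Therefore
\[
w(x):=\int_{B_1}K(x,y)\,\Delta u(y)\,dy
\quad\text{satisfies}\quad |w(x)|\leq CM|x|^{2+\alpha}.
\]

Since $|y|^{-n}\Delta u(y)$ is integrable in $B_1$, the four terms of $K$ can be integrated separately. The first gives $\Gamma*(\chi_{B_1}\Delta u)$. The other three give a polynomial, which is harmonic because $D^2\Gamma(y)$ has zero trace for $y\neq0$. By (F1), $h=u-w$ is harmonic in $B_1$. Let $p$ be the second order Taylor polynomial of $h$ at $0$. By (F2), in $B_{1/2}$,
\[
|u-p|\leq|w|+|h-p|\leq CM|x|^{2+\alpha}+C\big(M+\|u\|_{L^2(B_1)}\big)|x|^3.\qedhere
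\]
\end{proof}

\subsection{$C^{2,\alpha}$-regularity on the zero loop set}

\begin{theorem}\label{main}
Let $(u^1,u^2)$ solve \eqref{system} with $\varphi^1,\varphi^2\in C^{2,\alpha}_{loc}(\Omega)$. Let $x_0\in\overline{\mathscr{L}^0}$ and $B=B_R(x_0)\Subset\Omega$. Then there are polynomials $p^1,p^2$ of degree at most two such that
\begin{equation}\label{estimate}
\sup_{B_r(x_0)}|u^i-p^i|\leq CM\,r^{2+\alpha}\qquad\text{for }0<r\leq R/2,\quad i=1,2,
\end{equation}
where $C=C(n,\alpha)$ and
\[
M=\max_{j=1,2}\Big(R^{-\frac n2-2-\alpha}\|u^j\|_{L^2(B)}+[D^2\varphi^j]_{\alpha,B}\Big).
\]
In particular, if $\mathscr{L}=\overline{\mathscr{L}^0}$, then \eqref{estimate} holds at every point of $\mathscr{L}$, and hence at every meeting point.
\end{theorem}

\begin{proof}
Replacing $u^i$ by $R^{-2-\alpha}u^i(x_0+Rx)$, and likewise $\varphi^i$, we may take $B=B_1$. The function $\varphi^1+\varphi^2$ and its derivatives up to order two vanish in $\mathscr{L}^0$, and by continuity at $0$. In particular $\Delta\varphi^1(0)+\Delta\varphi^2(0)=0$, and by symmetry we may assume that $\Delta\varphi^1(0)\leq0$. Put $\theta=u^1-u^2+\varphi^1$.

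Almost everywhere on the set $\{\Delta u^1\neq0\}$, the first equation in \eqref{system} gives $-\Delta u^1>0$ and $\theta=0$, the third gives $\Delta u^2=0$, and (F3) gives $\Delta\theta=0$. So a.e.\ on this set
\[
0<-\Delta u^1(x)=\Delta\varphi^1(x)\leq\Delta\varphi^1(x)-\Delta\varphi^1(0)\leq CM|x|^\alpha .
\]
Thus $|\Delta u^1|\leq CM|x|^\alpha$ a.e.\ in $B_1$, and Lemma \ref{potential} provides $p^1$.

Next, the first two equations in \eqref{system} and Taylor's formula give
\[
0\leq\theta\leq\varphi^1+\varphi^2\leq CM|x|^{2+\alpha}.
\]
Since $u^2=u^1+\varphi^1-\theta$, we obtain \eqref{estimate} for $i=2$ by taking $p^2$ to be $p^1$ plus the second order Taylor polynomial of $\varphi^1$ at $0$.
\end{proof}

\subsection{Pointwise $C^{1,1}$-regularity}

Let $S_i$ denote the support of $\Delta u^i$ in $\Omega$.

\begin{corollary}\label{cor}
Let $(u^1,u^2)$ be as in Theorem \ref{main}, and assume that $\mathscr{L}=\overline{\mathscr{L}^0}$. Then $u^1,u^2$ are locally $C^{1,1}$ outside $S_1\cap S_2\cap\partial\mathscr{L}$, and at every $x_0\in\Omega$
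\[
u^i(x)=u^i(x_0)+\nabla u^i(x_0)\cdot(x-x_0)+O(|x-x_0|^2)\quad\text{as }x\to x_0.
\]
\end{corollary}

\begin{proof}
Solutions of the obstacle problem $\min(-\Delta u,u-\psi)=0$ with $\psi\in C^{2,\alpha}_{loc}$ are locally $C^{1,1}$; see \cite{PSU12}. Outside $S_2$ the function $u^2$ is harmonic, so this applies to $u^1$ with $\psi=u^2-\varphi^1$. The argument outside $S_1$ is symmetric.

We have $u^1-u^2+\varphi^1=0$ on $S_1$ and $u^2-u^1+\varphi^2=0$ on $S_2$, so $S_1\cap S_2\subset\mathscr{L}$. In $\mathscr{L}^0$ we have $u^2=u^1+\varphi^1$, and the third equation in \eqref{system} reads $-\Delta u^1=(\Delta\varphi^1)^+$. The right-hand side is locally $C^\alpha$, so $u^i\in C^{2,\alpha}_{loc}(\mathscr{L}^0)$ by Schauder's theorem. The remaining points lie on $\partial\mathscr{L}$, where Theorem \ref{main} applies.
\end{proof}

\subsection{A counterexample to locally uniform $C^{1,1}$ bounds}

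Aleksanyan \cite[Section 4.3]{A16} used a multiple of the function
\[
W(x)=x_1|x_1|+x_2|x_2|
\]
to show that an isolated point of $\mathscr{L}$ can cause a logarithmic singularity of $D^2u^i$; see also \cite{A17}. We cut her example off, separate the obstacles slightly so that the isolated point disappears, and let small copies of the result accumulate.

\begin{proposition}\label{counter}
There exist $\varphi^1,\varphi^2\in C^\infty(\mathbb{R}^2)$ with $\mathscr{L}=\overline{\mathscr{L}^0}$, and a solution of \eqref{system} in $B_1\subset\mathbb{R}^2$ with smooth boundary values, such that $D^2u^2$ is not essentially bounded in any neighborhood of the origin.
\end{proposition}

\begin{proof}
Call a triple $(U,a,b)$ \emph{admissible} in an open set if $a,b$ are smooth, $U\in W^{2,q}_{loc}$ for all $q<\infty$, and $U$ solves the double obstacle problem
\[
a\leq U\leq b,\qquad \Delta U\geq0\ \text{ a.e.\ in }\{U>a\},\qquad \Delta U\leq0\ \text{ a.e.\ in }\{U<b\}.
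\]
For example, $(W,-|x|^2,|x|^2)$ is admissible, and $(\Delta W)^+=4\chi_Q$, where $Q$ is the first quadrant. For a fixed $U$, admissibility is preserved when local choices of $(a,b)$ are glued by a partition of unity.

\medskip
\emph{Step 1: cutting off.}
Choose an even function $c\in C^\infty(\mathbb{R})$ which equals $1$ near $0$, is positive in $(-1,1)$, vanishes elsewhere, and is convex near $\pm1$. Then $s(t)=(1-c(t))\operatorname{sgn}t$ is smooth. Set
\[
V(x)=c(x_2)\,x_1|x_1|-s(x_2)\,x_1^2+c(x_1)\,x_2|x_2|-s(x_1)\,x_2^2 .
\]
This function is locally $C^{1,1}$, equals $W$ near $0$, and is smooth outside the cross $X=\{x_1x_2=0,\ |x|\leq1\}$. Near a point $(0,t)$ with $0<t\leq1$,
\[
V=x_2^2-x_1^2+2c(x_2)(x_1^+)^2,\qquad
\Delta V=\big(4c(x_2)+2c''(x_2)x_1^2\big)\chi_{\{x_1>0\}}\geq0 .
\]
The sign follows from $c(t)>0$ if $t<1$, and from convexity if $t=1$. Hence $V$ is admissible near this point with the obstacles $x_2^2-x_1^2$ and $x_2^2-x_1^2+2c(x_2)x_1^2$. The other three arms of $X$ are handled by the symmetries $V(x_2,x_1)=V(x_1,x_2)$ and $V(-x)=-V(x)$.

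Let $U_0=\zeta V$, where $\zeta\in C_c^\infty(B_2)$ equals $1$ near $\overline{B_1}$. Outside $X$ take both obstacles equal to $U_0$, and near $0$ take $\mp|x|^2$. Gluing gives an admissible triple $(U_0,a,b)$ in $\mathbb{R}^2$, supported in $B_2$, which equals $(W,-|x|^2,|x|^2)$ in some disc $B_\rho$.

\medskip
\emph{Step 2: separating the obstacles.}
Fix $\eta\in C^\infty(\mathbb{R}^2)$ with $0\leq\eta\leq1$ and $\{\eta>0\}=B_2$. For $0<\varepsilon<1$ put $b_\varepsilon=b+\varepsilon\eta$. By the standard existence theorem for the double obstacle problem with smooth obstacles, there is an admissible triple $(U_\varepsilon,a,b_\varepsilon)$, vanishing outside $B_2$. (For instance, take $u^1-u^2$ from \cite[Proposition 1]{A16} in $B_3$, with $\psi^1=-a$, $\psi^2=b_\varepsilon$ and all other data zero.) By (F3), $|\Delta U_\varepsilon|\leq|\Delta a|+|\Delta b_\varepsilon|\leq C$. From now on $C$ denotes constants independent of $\varepsilon$.

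The difference $U_\varepsilon-U_0$ is subharmonic where it exceeds $\varepsilon$, since there $U_\varepsilon>a$ and $U_0<b$. It is superharmonic where it is negative, since there $U_\varepsilon<b_\varepsilon$ and $U_0>a$. The maximum principle gives
\[
0\leq U_\varepsilon-U_0\leq\varepsilon .
\]

Let $m_\varepsilon=(\Delta U_\varepsilon)^+$. In $\{U_0>a\}$ we have $m_\varepsilon=\Delta U_\varepsilon$, and on each compact subset of $\{U_0<b\}$ we have $m_\varepsilon=0$ for small $\varepsilon$. So in both open sets $m_\varepsilon\to(\Delta U_0)^+$ in distributions as $\varepsilon\to0$. These sets cover $B_\rho\setminus\{0\}$, and $0\leq m_\varepsilon\leq C$. Hence $m_\varepsilon\to4\chi_Q$ in distributions in $B_\rho$.

The potentials $N_\varepsilon=\Gamma*m_\varepsilon$ satisfy $|N_\varepsilon|\leq C$ in $B_2$ and $|D^2N_\varepsilon|\leq C$ outside $B_3$. We claim that
\begin{equation}\label{unbounded}
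\sup_{0<\varepsilon<1}\|D^2N_\varepsilon\|_{L^\infty(B_2)}=\infty .
\end{equation}
Otherwise, along a sequence $\varepsilon\to0$, they converge uniformly in $B_\rho$ to a $C^{1,1}$ function with Laplacian $4\chi_Q$. This function differs from $N=4\Gamma*\chi_{Q\cap B_\rho}$ by a harmonic function, so $D^2N$ is bounded near $0$. But by Fatou's lemma
\[
-\partial_{12}N(-t,-t)=\frac4\pi\int_{Q\cap B_\rho}\frac{(y_1+t)(y_2+t)}{|y+(t,t)|^4}\,dy\longrightarrow\infty
\quad\text{as }t\downarrow0,
\]
because $y_1y_2/|y|^4$ is not integrable in $Q\cap B_\rho$. This proves \eqref{unbounded}.

\medskip
\emph{Step 3: accumulating copies.}
For $k\geq1$ let $z_k=(2^{-k},0)$ and $r_k=2^{-k-4}$. The discs $B_{3r_k}(z_k)$ are disjoint and lie in $B_{3/4}$. By \eqref{unbounded} we can choose $\varepsilon_k\in(0,1)$ with $r_k^k\|D^2N_{\varepsilon_k}\|_{L^\infty(B_2)}\geq k$. Write $T_kg(x)=r_k^{k+2}g((x-z_k)/r_k)$, and define
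\[
\varphi^1=-\sum_kT_ka,\qquad \varphi^2=\sum_kT_kb_{\varepsilon_k},\qquad U=\sum_kT_kU_{\varepsilon_k}.
\]
The first two series converge uniformly with all derivatives, and the third converges uniformly together with its Laplacian. By the Calder\'on--Zygmund theorem, functions with bounded Laplacian belong to $W^{2,q}_{loc}$ for all $q<\infty$. Thus $(U,-\varphi^1,\varphi^2)$ is admissible. Put
\[
u^2=-\Gamma*(\Delta U)^+,\qquad u^1=u^2+U .
\]
Then $-\Delta u^2=(\Delta U)^+$ and $-\Delta u^1=(-\Delta U)^+$, so $(u^1,u^2)$ solves \eqref{system}. Both functions are harmonic near $\partial B_1$.

The sum $\varphi^1+\varphi^2$ is positive exactly in the discs $D_k=B_{2r_k}(z_k)$. So $\partial\mathscr{L}$ consists of the circles $\partial D_k$ and the origin. All these points are limits of points of the annuli $B_{3r_k}(z_k)\setminus\overline{D_k}\subset\mathscr{L}^0$, and therefore $\mathscr{L}=\overline{\mathscr{L}^0}$. Finally,
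\[
D^2u^2(x)=-\sum_jr_j^j\,(D^2N_{\varepsilon_j})\Big(\frac{x-z_j}{r_j}\Big).
\]
In $D_k$ each term with $j\neq k$ is bounded by $Cr_j^j$. Hence $\|D^2u^2\|_{L^\infty(D_k)}\geq k-C$, while the discs $D_k$ converge to the origin.
\end{proof}

\end{document}
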